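\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\tdim}{tdim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp dimension control for tree-graded spaces]
{Sharp dimension control for tree-graded and asymptotically tree-graded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodskiy and Higes showed that if $f$ is an $n$-dimensional control function for all pieces of a tree-graded space, $n\ge1$, then $300f$ is one for the whole space. We replace $300f(r)$ by $2f(r)+8r$, and we prove that in every dimension the term $2f(r)$ cannot be lowered. We then extend the theorem, with the same leading coefficient, to every asymptotically tree-graded space $X$ and every $n>\asdim X$. No group action or bounded geometry is needed. An example shows that the extension fails for $n=\asdim X$.
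\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Gromov's asymptotic dimension \cite{Gr} counts the colors needed to split a metric space into bounded, well separated parts. A control function records how large the parts are in terms of their separation. Requiring this function to be linear gives the asymptotic Assouad-Nagata dimension, which governs Lipschitz extensions and embeddings into products of trees \cite{LS,BDLM}.

Bell, Dranishnikov and Keesling \cite{BDK} computed the asymptotic dimension of a free product. Brodskiy and Higes \cite{BH} obtained the Assouad-Nagata version from a statement about a single scale: if the pieces of a tree-graded space have colorings with parts of size $f(r)\ge r$, then the space has one with parts of size $300f(r)$. Gluing theorems for graphs with tree-decompositions of bounded adhesion were proved later in \cite{B+,Liu,Di}. We know of no earlier improvement of the constant $300$ and of no earlier lower bound for it.

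The coarse analogs of tree-graded spaces are the asymptotically tree-graded spaces, such as Cayley graphs of relatively hyperbolic groups. For these groups, finiteness of the asymptotic dimension is inherited from the peripheral subgroups by Osin \cite{Os}, and finiteness of the Assouad-Nagata dimension by Hume \cite{Hu}. Mackay and Sisto \cite{MS} bound the number of trees needed to embed such a group in a product of trees.

In this paper we find the optimal bound in the Brodskiy--Higes theorem up to an additive multiple of the scale. We then carry that bound over to asymptotically tree-graded spaces.

\subsection{Dimension}

An \emph{$r$-chain} is a finite sequence in which consecutive points are at distance less than $r$. Given a coloring of a metric space, its \emph{$r$-components} are the classes of points joined by monochromatic $r$-chains.

\begin{Def}
A metric space has \emph{dimension $\le n$ at the scale $r$ of magnitude $D$} if it has a coloring with $n+1$ colors whose $r$-components have diameter at most $D$.
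\end{Def}

A function $f$ is an \emph{$n$-dimensional control function} if this holds with $D=f(r)$ for all $r>0$. We write $\asdim X\le n$ if $X$ has such a function, and $\asdim_{AN}X\le n$ if it has one of the form $Cr+C$. Subsets always carry the restricted metric.

\subsection{Tree-graded spaces}

The following notions are due to Dru\c tu and Sapir \cite{DS}.

\begin{Def}
A complete geodesic space is \emph{tree-graded} with respect to a cover by closed geodesic subsets, called \emph{pieces}, if distinct pieces share at most one point and each simple loop lies in a single piece.

A geodesic space is \emph{asymptotically tree-graded} with respect to a family $\PP$ of subsets, also called pieces, if each of its asymptotic cones is tree-graded with respect to the ultralimits of pieces, together with single points.
\end{Def}

Our main theorem is the following.

\begin{Thm}\label{main}
Let $n\ge1$ be an integer, and let $r>0$ and $D\ge0$.
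\begin{enumerate}
\item[(a)] If every piece of a tree-graded space $X$ has dimension $\le n$ at the scale $r$ of magnitude $D$, then $X$ has dimension $\le n$ at the scale $r$ of magnitude $2D+8r$.
\item[(b)] If $D\ge r$, there is a compact tree-graded space with two pieces that satisfies the hypothesis of \textup{(a)} and does not have dimension $\le n$ at the scale $r$ of any magnitude less than $2D$.
\end{enumerate}
\end{Thm}

Thus $300$ may be replaced by $10$ for all $D\ge r$, and in each dimension the best constant tends to $2$ as $D/r\to\infty$. We do not determine the best additive term. The Cayley graph of a free product is tree-graded with respect to copies of the Cayley graphs of the factors, so we obtain:

\begin{Cor}
Let $n\ge1$. If $f$ is an $n$-dimensional control function for Cayley graphs of $G$ and of $H$, then $2f(r)+8r$ is one for the Cayley graph of $G*H$ with respect to the union of the generating sets.
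\end{Cor}

An asymptotically tree-graded space can have large dimension even if its pieces are points, as hyperbolic spaces show. So some hypothesis on $X$ is needed in the coarse version. It is enough to bound the asymptotic dimension, with no assumption on the control function of $X$.

\begin{Thm}\label{coarse}
Let $X$ be asymptotically tree-graded and let $n>\asdim X$. There is a constant $C$ with the following property. For all $r>0$ and $D\ge0$, if every piece has dimension $\le n$ at the scale $r+C$ of magnitude $D$, then $X$ has dimension $\le n$ at the scale $r$ of magnitude $2D+Cr+C$.
\end{Thm}

In Section~\ref{sec:coarse} we prove this under a weaker hypothesis, which tree-graded spaces satisfy for every $n\ge1$.

\begin{Cor}\label{cor}
Let $X$ be asymptotically tree-graded, and let $q$ be the least dimension in which its pieces have a common linear control function. Then
\[
\max\{\asdim X,\,q\}\le\asdim_{AN}X\le\max\{\asdim X+1,\,q\}.
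\]
\end{Cor}

The lower bound is immediate, and the upper bound is Theorem~\ref{coarse}. The next theorem shows that the $+1$ cannot be removed, so that Theorem~\ref{coarse} fails for $n=\asdim X$.

\begin{Thm}\label{example}
There is an asymptotically tree-graded graph $X$ of bounded degree such that $2r$ is a $1$-dimensional control function for all pieces, $\asdim X=1$, and $\asdim_{AN}X=2$.
\end{Thm}

\subsection{Idea of the proof of the main theorem}

To color a tree, one walks away from a base point and changes color after every stretch of length $r$. In a tree-graded space we do the same, but a stretch is never allowed to end in the middle of a piece. It is prolonged to the point where the geodesic leaves that piece. If the prolonged stretch has length at least $2r$, we also add the color that this exit point has in its piece. Adding up colors of exit points is the idea of \cite{BH}. What is new is the stopping rule, which forces each $r$-component to consist of points reached after the same number of stretches. The component then has diameter at most $D+2r$ or lies in a ball of radius $D+4r$.

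For the lower bound we build a piece in which every coloring of magnitude less than $2D$ has, at a prescribed point, a component reaching almost to distance $D$. Two copies glued at that point give the example. The proof combines the degree argument behind the Lebesgue covering theorem and the Hex theorem \cite{Ga} with a comparison of volumes.

\section{Tree-graded spaces}

This section contains the geometric facts used later.

\begin{Lem}[{\cite[Lemmas 2.6, 2.8, 2.20, Corollary 2.10, Proposition 2.17]{DS}}]\label{basic}
Let $X$ be tree-graded and let $P$ be a piece.
\begin{enumerate}
\item[(i)] Each $x\in X$ has a unique nearest point $\pi_P(x)$ in $P$, and it lies on every geodesic from $x$ to a point of $P$. The map $\pi_P$ is $1$-Lipschitz, and is locally constant outside $P$.
\item[(ii)] A geodesic meets $P$ in a closed segment, a point, or the empty set.
\item[(iii)] If a subarc (possibly a point) of an arc from $x$ to $y$ is maximal among subarcs contained in a single piece, then its endpoints lie on every arc from $x$ to $y$.
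\end{enumerate}
\end{Lem}

Hence a geodesic from $x$ to $y$ meets $P$ whenever $\pi_P(x)\ne\pi_P(y)$. Whenever it meets $P$, the intersection runs from $\pi_P(x)$ to $\pi_P(y)$.

\begin{Def}
A point of a geodesic $\gamma$ in a tree-graded space is \emph{transient} if it is not an interior point of a segment $\gamma\cap P$.
\end{Def}

The transient points form a closed set. It contains the endpoints of $\gamma$. It also contains the endpoints of each nondegenerate segment $\gamma\cap P$, because two pieces share at most one point.

\begin{Lem}\label{triangle}
In a tree-graded space, a transient point on one side of a geodesic triangle is a transient point on one of the other two sides.
\end{Lem}

\begin{proof}
Let $w$ be transient on $[x,y]$. By Lemma~\ref{basic}(iii) it lies on $[x,z]\cup[z,y]$, say on $[x,z]$. Suppose it is interior to $[x,z]\cap P$. Then $w\in P$ differs from $\pi_P(x)$ and $\pi_P(z)$. Since $w$ is not interior to $[x,y]\cap P$, we get $w=\pi_P(y)$. So $w$ is an endpoint of the nondegenerate segment $[z,y]\cap P$.
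\end{proof}

Taking $z=y$, we see that all geodesics from $x$ to $y$ have the same set $T(x,y)$ of transient points. If $w\in T(x,y)$, then $T(x,w)$ is the part of $T(x,y)$ between $x$ and $w$.

Transient points in the coarse setting were studied by Hruska \cite{Hr} and Sisto \cite{Si2}. We write $N_a$ for closed $a$-neighborhoods. Given maps $\pi_P\colon X\to P$, put
\[
\rho_P(x)=d(x,\pi_P(x)),\qquad d_P(x,y)=d(\pi_P(x),\pi_P(y)).
\]

\begin{Lem}\label{axioms}
Let $X$ be asymptotically tree-graded. There are a constant $\delta\ge1$, maps $\pi_P\colon X\to P$, and on each geodesic a closed set of \emph{transient} points containing its endpoints, such that the following hold.
\begin{enumerate}
\item[(R1)] A transient point on one side of a geodesic triangle is within $\delta$ of a transient point on one of the other two sides.
\item[(R2)] A nondegenerate subsegment of a geodesic whose interior contains no transient point of that geodesic lies in $N_\delta(P)$ for some piece $P$.
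\item[(R3)] $\rho_P(x)\le d(x,P)+\delta$, and $\diam\pi_P(Q)\le\delta$ for all pieces $Q\ne P$.
\item[(R4)] If $d_P(x,y)>\delta$, then $d(x,y)\ge\rho_P(x)+d_P(x,y)+\rho_P(y)-\delta$. Moreover, every geodesic from $x$ to $y$ then has transient points within $\delta$ of $\pi_P(x)$ and of $\pi_P(y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use these results of \cite{DS} and \cite{Si1}, all stated in \cite[\S\S1--2]{Si1}.
\begin{itemize}
\item For each $a$ there is $a'$ such that geodesics with endpoints in $N_a(P)$ stay in $N_{a'}(P)$, and $\diam(N_a(P)\cap N_a(Q))\le a'$ for $P\ne Q$.
\item Almost nearest point projections $\pi_P$ satisfy (R3) and the inequality in (R4).
\item If $d_P(x,y)$ is large enough, every geodesic from $x$ to $y$ passes uniformly close to $\pi_P(x)$ and to $\pi_P(y)$.
\end{itemize}
Call a point of a geodesic \emph{deep for $P$} if it lies on a subsegment with both endpoints in $N_\mu(P)$, at distance more than $R$ from these endpoints. Call it transient if it is deep for no piece. By \cite[Theorem 1.1, property (RH3)]{Si2}, there is $\mu$ such that for every large $R$ property (R1) holds with some $\delta$. Take $R$ so large that, by the first result above, no point is deep for two pieces. The points that are deep for a given piece form an open set, and (R2) follows.

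For the last assertion of (R4), let $d_P(x,y)$ be large, and let $u,v$ be points of the geodesic close to $\pi_P(x),\pi_P(y)$. Then $u$ precedes $v$ and is far from it. Suppose $u$ is not transient, and let $u_1,u_2$ be the nearest transient points before and after $u$. The segment $[u_1,u_2]$ lies close to some piece $Q$. If $Q=P$, then $u_1$ is close to $u$: up to bounded errors, $d(x,u)\le d(x,P)\le d(x,u_1)$. If $Q\ne P$, then $[u,u_2]\cap[u,v]$ lies close to both $P$ and $Q$. It therefore has bounded length, and $u_2$ is close to $u$. The same argument applies to $v$. Finally, enlarge $\delta$.
\end{proof}

In either setting we fix a base point $o$, and write
\[
|x|=d(o,x),\qquad o_P=\pi_P(o),\qquad e_P(x)=d_P(o,x).
\]
We call $|x|$ the \emph{height} of $x$. Part (iii) of the next lemma is a form of the Behrstock inequality.

\begin{Lem}\label{facts}
In the setting of Lemma~\ref{axioms}:
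\begin{enumerate}
\item[(i)] $d_P(x,y)\le d(x,y)+\delta$;
\item[(ii)] if $e_P(x)>\delta$, then $|x|\ge|o_P|+e_P(x)+\rho_P(x)-\delta\ge|\pi_P(x)|+\rho_P(x)-\delta$;
\item[(iii)] if $P\ne Q$ and $|o_Q|\le|o_P|$, then $e_P(x)\le d(x,Q)+3\delta$ for all $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
Parts (i) and (ii) follow directly from (R4). In (iii) we have $e_P(o_Q)\le\delta$, since otherwise (ii) gives $|o_Q|>|o_P|$. By (R3), $e_P\le2\delta$ on $Q$. Now apply (i).
\end{proof}

\section{Proof of the main theorem}

\subsection{The upper bound}

Let $X$ be as in Theorem~\ref{main}(a). For each piece $P$ fix a coloring $c_P\colon P\to\ZZ/(n+1)$ whose $r$-components have diameter at most $D$.

We define the \emph{marks} of a point $x$ along a geodesic from $o$ to $x$. Put $m_0(x)=o$. If $d(m_{j-1}(x),x)\ge r$, let $m_j(x)$ be the first point of $T(o,x)$ lying at least $r$ beyond $m_{j-1}(x)$. Let $k(x)$ be the index of the last mark, so that $d(m_{k(x)}(x),x)<r$.

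The $j$-th \emph{step} of $x$ is \emph{long} if $d(m_{j-1}(x),m_j(x))\ge2r$. In that case the point lying $r$ beyond $m_{j-1}(x)$ is interior to the segment of the geodesic in some piece $P=P_j(x)$. This segment starts at $o_P$, which is at or after $m_{j-1}(x)$ and at distance less than $r$ from it. The segment ends at $m_j(x)=\pi_P(x)$. None of these data depend on the geodesic. Define
\[
c(x)=k(x)+\sum_{j\text{ long}}c_{P_j(x)}(m_j(x))\pmod{n+1}.
\]

\begin{Lem}\label{marks}
Let $d(x,y)<r$ and $k=k(x)\ge1$.
\begin{enumerate}
\item[(i)] The points $x$ and $y$ have the same first $k-1$ steps, with the same marks and pieces.
\item[(ii)] If the $k$-th step of $x$ is long, with piece $P$, then $m_k(y)$ exists and equals $\pi_P(y)$. If the $k$-th step of $y$ is also long, its piece is $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $m=m_{k-1}(x)$. Since $d(m,x)\ge r$, the point $m$ is on no geodesic from $x$ to $y$. So $m\in T(o,y)$ by Lemma~\ref{triangle}. Up to $m$, both $T(o,x)$ and $T(o,y)$ coincide with $T(o,m)$. This gives (i).

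In (ii) we have $d(o_P,\pi_P(x))>r>d(\pi_P(x),\pi_P(y))$. Hence a geodesic from $o$ to $y$ crosses $P$ in a nondegenerate segment from $o_P$ to $\pi_P(y)$. Moreover $d(m,o_P)<r$, and
\[
d(m,\pi_P(y))=d(m,o_P)+d(o_P,\pi_P(y))>d(m,\pi_P(x))-r\ge r .
\]
So the point lying $r$ beyond $m$ is interior to this segment.
\end{proof}

\begin{Lem}\label{level}
If $d(x,y)<r$ and $c(x)=c(y)$, then $k(x)=k(y)$.
\end{Lem}

\begin{proof}
Suppose $k=k(x)>k(y)$. By Lemma~\ref{marks}, the steps of $y$ are exactly the first $k-1$ steps of $x$, and the $k$-th step of $x$ is not long. Thus $c(x)=c(y)+1$. This is impossible because $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $W$ be an $r$-component of $c$. By Lemma~\ref{level}, $k(x)$ takes a single value $k$ on $W$. If $k=0$, then $W$ lies within $r$ of $o$. So let $k\ge1$. By Lemma~\ref{marks}(i), all points of $W$ have the same first $k-1$ steps, ending at a common mark $m$.

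Call $x\in W$ \emph{far} if its last step is long, and \emph{near} otherwise. A near point is within $3r$ of $m$. Let $x$ be far, with $P=P_k(x)$, and let $y\in W$ satisfy $d(x,y)<r$. Lemma~\ref{marks}(ii) leaves two possibilities:
\begin{itemize}
\item $y$ is far, $P_k(y)=P$, and $c_P(\pi_P(y))=c_P(\pi_P(x))$;
\item $y$ is near, and $d(m,\pi_P(y))<2r$.
\end{itemize}
In particular, an $r$-chain of far points of $W$ projects to a monochromatic $r$-chain in a single piece.

If all points of $W$ are far, this gives $\diam W\le D+2r$. Otherwise, join a far point $x$ to a near point by an $r$-chain in $W$. Let $y$ be the first near point of the chain, and let $x'$ be its predecessor. Then
\begin{align*}
d(m,x)&\le d(m,\pi_P(y))+d_P(y,x')+d_P(x',x)+d(\pi_P(x),x)\\
&\le 2r+r+D+r .
\end{align*}
So $W$ lies within $D+4r$ of $m$, and $\diam W\le2D+8r$.
\end{proof}

\subsection{The lower bound}

Let $D\ge r$ and put $h=r/2$. Homology has coefficients in $\ZZ/2$. For a finite simplicial complex $N$ with vertex set $V$, let
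\[
K(N)=\{u\in[0,h]^V:\ \operatorname{supp}u\text{ is a simplex of }N,\ \max_vu_v=h\}.
\]
Radial projection identifies $K(N)$ with $N$. Under it, each $n$-simplex becomes a union of $n+1$ cubes of dimension $n$ and side $h$.

Suppose each vertex has a \emph{label} $\epsilon(v)\in\{\pm1\}^{n+1}$. A simplex is \emph{coherent} if there is a coordinate in which the labels of all its vertices agree. If all simplices are coherent, the formula
\[
(g_N)_i(u)=\max\{u_v:\epsilon_i(v)=1\}-\max\{u_v:\epsilon_i(v)=-1\},\qquad\max\emptyset=0,
\]
defines a continuous map $g_N\colon K(N)\to\partial[-h,h]^{n+1}$. Note that
\begin{equation}\label{sign}
u_v=h\quad\Longrightarrow\quad\epsilon_i(v)\,(g_N)_i(u)\ge0\ \text{ for all }i .
\end{equation}

\begin{Def}
A finite labeled pure $n$-dimensional complex $N$ is \emph{admissible} if:
\begin{itemize}
\item its vertices can be colored with $n+1$ colors so that adjacent vertices have different colors;
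\item all its simplices are coherent;
\item the sum $[N]$ of its $n$-simplices is a cycle, and $(g_N)_*[N]\ne0$.
\end{itemize}
\end{Def}

Admissible complexes exist. Take the barycentric subdivision of $\partial[-h,h]^{n+1}$. Color the barycenter of each face by the dimension of that face, and label it by the signs of one corner of that face. A simplex contained in a facet is coherent, and $g_N$ maps it into the same facet. So $g_N$ is nowhere antipodal to the identity, and has degree one.

Fix an admissible $N$ with the least possible number $\nu$ of $n$-simplices. It is connected, by minimality. Write $K=K(N)$ and $g=g_N$, and put
\[
U_v=\{u\in K:u_v=h\},\qquad O_v=\{y\in[-D,D]^{n+1}:\epsilon_i(v)y_i\ge0\text{ for all }i\},
\]
\[
P=\bigcup_vU_v\times O_v .
\]
Give the polyhedra $K$ and $P$ the path metrics induced by the sup norm. They are compact geodesic spaces, and $K\times\{0\}\subset P$.

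\begin{Lem}\label{piece}
$P$ has dimension $\le n$ at the scale $r$ of magnitude $D$.
\end{Lem}

\begin{proof}
The set $U_v$ is star-shaped of radius at most $h$ about the point supported on $v$. The set $O_v$ is a cube of side $D$. Hence $\diam(U_v\times O_v)\le\max\{r,D\}=D$.

Assign each point of $P$ to one set $U_v\times O_v$ containing it, and give it the color of $v$. If $v\ne w$ have the same color, then $u_v$ and $u_w$ are never both positive, so $u_v-u_w$ is $1$-Lipschitz on $P$. This function equals $h$ on $U_v\times O_v$ and $-h$ on $U_w\times O_w$. So these two sets are at least $r$ apart.
\end{proof}

\begin{Lem}\label{rigid}
Let $0<\eta\le h$. Suppose $P$ is colored with $n+1$ colors so that all $r$-components have diameter less than $2D-2\eta$. Then the $r$-component of each point of $K\times\{0\}$ contains a point $(u,y)$ with $\|y\|_\infty>D-\eta$.
\end{Lem}

\begin{proof}
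By compactness there are finitely many $r$-components $W$. Let $N'$ be the nerve of their open $h$-neighborhoods. Adjacent vertices of $N'$ have different colors, so $\dim N'\le n$. For $0<t\le h$ define $F^t\colon P\to K(N')$ by
\[
F^t_W(p)=h\max\{0,\,1-d(p,W)/t\}.
\]
These maps are homotopic to one another, and $F^h$ is $1$-Lipschitz for the sup norm on the target.

Define $j_0,j_1\colon K\to P$ by $j_0(u)=(u,0)$ and $j_1(u)=(u,Dg(u)/h)$. By \eqref{sign}, $j_1$ does take values in $P$, and it is homotopic to $j_0$. Put
\[
z=(F^hj_0)_*[N]=(F^\eta j_1)_*[N]\in H_n(N').
\]
Since $\dim N'\le n$, the class $z$ is a uniquely determined sum of $n$-simplices. Let $N''$ be their union. A map that misses an interior point of an $n$-simplex can be deformed off the interior of that simplex. Therefore
\begin{equation}\label{onto}
K(N'')\subset F^hj_0(K)\qquad\text{and}\qquad K(N'')\subset F^\eta j_1(K).
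\end{equation}

{\bf Claim.} $N''$ has at least $\nu$ simplices of dimension $n$.

Put $\epsilon_i(W)=1$ if $W$ is at distance less than $\eta$ from the set $\{y_i=D\}$, and $\epsilon_i(W)=-1$ otherwise. No component is at distance less than $\eta$ from both $\{y_i=D\}$ and $\{y_i=-D\}$. Given $u\in K$, choose $i$ with $g_i(u)=\pm h$. Then $\epsilon_i(W)$ is the sign of $g_i(u)$ for every $W$ in the support of $F^\eta j_1(u)$.

Thus $F^\eta j_1$ maps into $K(N^*)$, where $N^*\subset N'$ is the subcomplex of coherent simplices. In particular $N''\subset N^*$. The same observation shows that $g_{N^*}F^\eta j_1(u)$ lies in the same facet as $g(u)$, so the maps $g_{N^*}F^\eta j_1$ and $g$ are homotopic. The map $H_n(N^*)\to H_n(N')$ is injective, and we conclude that $(g_{N^*})_*z=g_*[N]\ne0$. So $N''$ is admissible, and the claim follows from the minimality of $\nu$.

We now compare $n$-dimensional Hausdorff measures. Both $K$ and $K(N'')$ are unions of isometrically embedded sup norm cubes of side $h$, with disjoint interiors. By the claim, $K(N'')$ has at least the measure of $K$. Let $E\subset K$ be the preimage of $K(N'')$ under the $1$-Lipschitz map $F^hj_0$. By \eqref{onto}, $E$ has full measure in $K$. It is closed and $K$ is a union of $n$-cubes, so $E=K$.

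Finally, let $W$ be the component of a point $p\in K\times\{0\}$. Then $F^h_W(p)=h$ and $F^h(p)\in K(N'')$, so $W$ is a vertex of $N''$. By the second inclusion in \eqref{onto}, $W$ is at distance less than $\eta$ from $j_1(K)$. On $j_1(K)$ we have $\|y\|_\infty=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $X$ consist of two copies of $P$ glued at a point $p\in K\times\{0\}$. It is tree-graded, and its pieces satisfy the hypothesis by Lemma~\ref{piece}. Suppose $X$ has a coloring with $n+1$ colors and magnitude $M<2D$. Choose $0<\eta\le h$ with $M<2D-2\eta$. By Lemma~\ref{rigid}, the $r$-component of $p$ contains, in each copy, a point at distance more than $D-\eta$ from $p$. These two points are more than $M$ apart, a contradiction.
\end{proof}

\section{Asymptotically tree-graded spaces}\label{sec:coarse}

Fix a space $X$ and data as in Lemma~\ref{axioms}. Let $\pr xy$ be the infimum of the heights of transient points on geodesics from $x$ to $y$. We call it the \emph{product} of $x$ and $y$. Related quantities appear in the study of shortcut metrics on Bowditch boundaries \cite{PY}. Clearly
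\begin{equation}\label{bounds}
\max\{|x|,|y|\}-d(x,y)\le\pr xy\le\min\{|x|,|y|\},
\end{equation}
and (R1) gives
\begin{equation}\label{ultra}
\pr xy\ge\min\{\pr xz,\pr zy\}-\delta .
\end{equation}

\begin{Def}
An \emph{$\ell$-sequence} is a sequence $x_0,\dots,x_m$, $m\ge1$, with $\pr{x_{i-1}}{x_i}\ge\ell$ for all $i$. The \emph{transversal dimension} $\tdim X$ is the least $t$ for which there is $L\ge0$ with the following property. For every $\ell\in\RR$, the space $X$ has a coloring with $t+1$ colors in which each monochromatic $\ell$-sequence satisfies $\pr{x_0}{x_m}\ge\ell-L$.
\end{Def}

A tree-graded space, with its own transient points, satisfies (R1)--(R4). By Lemma~\ref{triangle} it satisfies \eqref{ultra} with no error term, so its transversal dimension is $0$. Theorem~\ref{coarse} follows from the next two statements.

\begin{Thm}\label{general}
The conclusion of Theorem~\ref{coarse} holds for every $n>\tdim X$.
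\end{Thm}

\begin{Prop}\label{tdim}
$\tdim X\le\asdim X$.
\end{Prop}

For hyperbolic spaces, the idea that one extra color pays for the radial direction goes back to Buyalo \cite{Bu}. See also \cite{MT}, which bounds the asymptotic dimension of a hyperbolic space by its dimension at a single scale plus one.

\subsection{Bounding the transversal dimension}

\begin{proof}[Proof of Proposition~\ref{tdim}]
Let $t=\asdim X<\infty$. Choose colorings $\kappa_0,\kappa_1$ of $X$ with $t+1$ colors. The coloring $\kappa_0$ has some magnitude $M$ at the scale $4\delta$, and $\kappa_1$ has some magnitude $M'$ at the scale $M+9\delta$. We show that $L=M+M'+11\delta$ works. Write $\ell=a+M+8\delta$. We may assume $a\ge0$, since otherwise $\ell-L<0$.

For each $x$ choose a geodesic $\gamma_x$ from $o$ to $x$. By (R1),
\begin{equation}\label{transfer}
\parbox{0.82\textwidth}{if $v$ is transient on $\gamma_x$ and $|v|+\delta<\pr xy$, then $v$ is within $\delta$ of a transient point of $\gamma_y$.}
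\end{equation}
For $|x|\ge a$, let $w(x)$ be the first transient point of $\gamma_x$ of height at least $a$. Call $x$ \emph{low} if $|w(x)|\le a+4\delta$, and \emph{high} otherwise. Give a low point the color $\kappa_1(w(x))$ and a high point the color $\kappa_0(w(x))$. Points with $|x|<a$ belong to no $\ell$-sequence and are colored arbitrarily. Fix a monochromatic $\ell$-sequence.

{\bf Claim 1.} If $y_1,\dots,y_j$ are consecutive terms and all are high, then $\pr{y_1}{y_j}\ge a+3\delta$.

By (R1), a geodesic between two high points has no transient point of height in $[a+\delta,a+3\delta]$. So for high points, a product of at least $a+2\delta$ is in fact at least $a+3\delta$. The claim follows from \eqref{ultra} by induction on $j$.

{\bf Claim 2.} If $x,x'$ are low terms with only high terms $y_1,\dots,y_j$ between them, then $d(w(x),w(x'))<M+9\delta$.

If $j=0$, then $w(x)$ is within $\delta$ of $\gamma_{x'}$ by \eqref{transfer}. Comparing heights gives $d(w(x),w(x'))\le6\delta$.

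Let $j\ge1$. By \eqref{transfer} there are transient points $v\in\gamma_{y_1}$ and $v'\in\gamma_{y_j}$ within $\delta$ of $w(x)$ and $w(x')$ respectively. Suppose $|v|<a$. By Claim 1 and \eqref{ultra}, $\pr{y_1}{x'}\ge a+2\delta$, so $v$ is within $\delta$ of $\gamma_{x'}$. Then $w(x)$ is within $2\delta$ of $\gamma_{x'}$, and $d(w(x),w(x'))\le8\delta$. The case $|v'|<a$ is symmetric.

In the remaining case $a+4\delta<|w(y_1)|\le|v|\le a+5\delta$, so $d(w(x),w(y_1))\le2\delta$. Likewise $d(w(x'),w(y_j))\le2\delta$. We show by induction that $w(y_1),\dots,w(y_j)$ is a $4\delta$-chain. If this holds up to $w(y_i)$, then $|w(y_i)|\le a+5\delta+M$, because the chain is monochromatic for $\kappa_0$. By \eqref{transfer}, $w(y_i)$ is within $\delta$ of a transient point of $\gamma_{y_{i+1}}$, whose height exceeds $a$. Hence $|w(y_{i+1})|\le|w(y_i)|+\delta$. Now \eqref{transfer} applies in the other direction as well and gives $|w(y_i)|\le|w(y_{i+1})|+\delta$. So $d(w(y_i),w(y_{i+1}))\le3\delta$, which completes the induction. It follows that $d(w(y_1),w(y_j))\le M$, and Claim 2 is proved.

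If the sequence has no low term, Claim 1 finishes the proof. Otherwise let $x$ and $x'$ be its first and last low terms. By Claim 2 and the choice of $\kappa_1$, we have $d(w(x),w(x'))\le M'$. So every point on a geodesic from $w(x)$ to $x'$ has height at least $|x'|-d(w(x),x')\ge a-M'$. Every point of $\gamma_x$ after $w(x)$ has height at least $a$. By (R1), $\pr x{x'}\ge a-M'-\delta$.

By Claim 1 and \eqref{ultra}, both $\pr{x_0}x$ and $\pr{x'}{x_m}$ are at least $a+2\delta$. Hence $\pr{x_0}{x_m}\ge a-M'-3\delta=\ell-L$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

Let $t=\tdim X<n$, and let $L$ be the corresponding constant. We first color $X$ without using the colorings of the pieces.

\begin{Lem}\label{layers}
Let $r\ge L+2\delta$ and $s=(2t+6)r$. There is a coloring $c_0$ of $X$ with $t+2$ colors such that any $x,y$ in one $r$-component satisfy
\begin{equation}\label{star}
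\pr xy\ge\max\{|x|,|y|\}-s .
\end{equation}
\end{Lem}

\begin{proof}
Put $H=(t+2)r$ and $\ell_k=kH-r$. Let $\kappa_k\colon X\to\{0,\dots,t\}$ be the coloring that the definition of $\tdim$ gives for $\ell_k$. The $k$-th \emph{band} is the set $kH\le|x|<(k+1)H$. For $0\le j\le t+1$, its $j$-th \emph{layer} is the set $kH+jr\le|x|<kH+(j+1)r$. On this layer put
\[
c_0(x)=\begin{cases}\kappa_k(x)&\text{if }\kappa_k(x)<j,\\ \kappa_k(x)+1&\text{if }\kappa_k(x)\ge j.\end{cases}
\]
The color $i$ does not occur in any $i$-th layer. So an $r$-chain $x_0,\dots,x_m$ of color $i$ lies between the $i$-th layers of two consecutive bands $k$ and $k+1$, where $k\ge-1$. Its points in band $k$ have $\kappa_k=i$, and its points in band $k+1$ have $\kappa_{k+1}=i-1$.

By \eqref{bounds}, consecutive points have product at least $\ell_k$, and at least $\ell_{k+1}$ if one of them is in band $k+1$. The ends of a subchain contained in band $k+1$ therefore have product at least $\ell_{k+1}-L$. By \eqref{ultra}, two points of band $k$ separated only by such a subchain have product at least $\ell_{k+1}-L-2\delta\ge\ell_k$. So the first and last points in band $k$, if there are any, have product at least $\ell_k-L$. Two more applications of \eqref{ultra} give, in all cases,
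\[
\pr{x_0}{x_m}\ge\ell_k-L-2\delta\ge kH-2r .
\]
All heights in the chain are less than $(k+2)H$, and $s=2H+2r$.
\end{proof}

Keep $r$, $s$ and $c_0$ as in the lemma. Note that $r\le s/6$ and $\delta\le s/12$, and that \eqref{star} implies $\bigl||x|-|y|\bigr|\le s$.

\begin{Lem}\label{near}
Let $x,y$ satisfy \eqref{star}, and let $e_P(x)\ge7s$. Then
\[
e_P(y)\ge e_P(x)-s-2\delta,\qquad\rho_P(y)\le\rho_P(x)+s+2\delta .
\]
If $d_P(x,y)>\delta$, then moreover $\rho_P(x),\rho_P(y)\le s+2\delta$.
\end{Lem}

\begin{proof}
Suppose $d_P(x,y)>\delta$. By (R4) and \eqref{star}, both $|\pi_P(x)|$ and $|\pi_P(y)|$ are at least $\max\{|x|,|y|\}-s-\delta$. Using Lemma~\ref{facts}(ii) for $x$, we get
\[
e_P(y)\ge|\pi_P(y)|-|o_P|\ge|x|-|o_P|-s-\delta\ge e_P(x)-s-2\delta>\delta .
\]
Lemma~\ref{facts}(ii), applied to $x$ and to $y$, now gives $\rho_P(x),\rho_P(y)\le s+2\delta$.

If $d_P(x,y)\le\delta$, then $e_P(y)\ge e_P(x)-\delta$, and
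\[
\rho_P(y)\le|y|-|\pi_P(y)|+\delta\le|x|+s-|\pi_P(x)|+2\delta\le\rho_P(x)+s+2\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
First let $r\ge L+2\delta$. Suppose each piece $P$ has a coloring $c_P$ with $n+1$ colors and magnitude $D$ at the scale $r+3\delta$. Put
\[
A_P=\{\rho_P\le2s,\ e_P\ge8s\}\subset A_P^+=\{\rho_P\le4s,\ e_P\ge6s\},\qquad A=\bigcup_PA_P .
\]
The sets $A_P^+$ are pairwise disjoint by Lemma~\ref{facts}(iii). Color $A_P$ by $c_P\circ\pi_P$, and color $X\setminus A$ by $c_0$. This uses $n+1$ colors. We show that every monochromatic $r$-chain has diameter at most $2D+27s$. Call a subchain outside $A$ a \emph{run}. Any two points of a run satisfy \eqref{star}.

{\bf Case 1.} \emph{The chain misses $A$.} Let $x,y$ be two of its points, and let $w$ be transient on a geodesic $[x,y]$. By (R1), $w$ is within $\delta$ of a geodesic from $o$ to $x$ or from $o$ to $y$. By \eqref{star}, it is then within $s+2\delta$ of $x$ or $y$. So either $d(x,y)\le2s+4\delta$, or (R2) applies to the middle part of $[x,y]$. In the second case there is a piece $P$ with $\rho_P(x),\rho_P(y)\le s+4\delta\le2s$. As $x,y\notin A_P$, we have $e_P(x),e_P(y)<8s$. In both cases $d(x,y)\le20s$.

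{\bf Case 2.} \emph{The chain meets some $A_P$.} Let $u\in A_P$ and $d(u,x)<r$. Then $e_P(x)>8s-r-\delta$ and $\rho_P(x)<2s+r+\delta$, so $x\in A_P^+$. By Lemma~\ref{near}, any run starting at $x$ also lies in $A_P^+$. Hence the first point of $A$ before or after such a run is within $r$ of $A_P^+$. We check that it belongs to $A_P$. Indeed, if it belonged to $A_Q$, its neighbor in the run would lie in $A_Q^+$ by the estimate just made, which forces $Q=P$. So the whole chain lies in $A_P^+$ and meets no other $A_Q$.

Let $B=\{p\in P:d(o_P,p)<9s\}$. Let $u\in A_P$ be a point of the chain adjacent to the end $x$ of a run, and let $y$ be any point of that run. We claim that
\begin{equation}\label{dich}
d_P(u,y)\le2\delta\qquad\text{or}\qquad\pi_P(u),\pi_P(y)\in B .
\end{equation}
If the first alternative fails, then $d_P(u,x)>\delta$ or $d_P(x,y)>\delta$. By (R4) or by Lemma~\ref{near} respectively, $\rho_P(x)\le2s$. As $x\notin A_P$, we get $e_P(x)<8s$, and hence $e_P(u)<9s$. If $d_P(x,y)\le\delta$, then also $e_P(y)<9s$. Otherwise $\rho_P(y)\le2s$ by Lemma~\ref{near}, and $e_P(y)<8s$ because $y\notin A_P$. This proves \eqref{dich}.

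Project the points of the chain that lie in $A_P$ to $P$. The resulting sequence is monochromatic for $c_P$. By \eqref{dich} and Lemma~\ref{facts}(i), two consecutive terms are either less than $r+3\delta$ apart or both in $B$. So this sequence either misses $B$ and has diameter at most $D$, or lies within $D$ of $B$. By \eqref{dich}, every other point of the chain projects into $B$ or to within $2\delta$ of this sequence; if the sequence misses $B$, only the latter occurs. In both cases the projection of the whole chain has diameter at most $2(D+9s+2\delta)$. Since $\rho_P\le4s$ on the chain, its diameter is at most $2D+27s$.

For arbitrary $r>0$, apply the above at the scale $\max\{r,L+2\delta\}$. As $s=(2t+6)r$, the theorem follows with $C=27(2t+6)(L+2\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{example}}

For $m\ge5$, tile the hyperbolic plane by regular right-angled $m$-gons. Their sides have length between $1$ and $2$. Since the angles are right, adding to a convex union of tiles all tiles that meet it gives a convex union again. So there is a convex finite union $K_m$ of tiles containing a topological square whose opposite sides are at least $m^3$ apart.

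Let $X_m$ be the $1$-skeleton of $K_m$, with edges of length $1$. Form $X$ by attaching a vertex of $X_m$ to the point $m$ of the ray $[0,\infty)$, for every $m\ge5$. The pieces are the boundary cycles of the tiles.

\emph{The pieces have control function $2r$.} They are isometrically embedded, because the nearest point projection of the hyperbolic plane to a tile does not increase lengths. A cycle of length at least $2r$ can be cut into an even number of arcs with lengths in $[r,2r)$, which we color alternately. A shorter cycle needs only one color.

\emph{The space $X$ is asymptotically tree-graded.} By \cite[Theorem 1.1, property (RH1)]{Si2}, it suffices to show that gluing a horoball to each piece gives a Gromov hyperbolic space. The horoball over a cycle consists of copies of the cycle with edges of length $e^{-j}$, $j=0,1,\dots$, joined by vertical edges of length $1$.

A tile has inradius and circumradius $\log m+O(1)$, and the hyperbolic circle of radius $R\ge1$ has length comparable to $e^R$. So polar coordinates give a quasi-isometry, with constants independent of $m$, from the tile to the levels $j\le\log m$ of the horoball. It is the identity on the boundary cycle. The remaining levels are uniformly quasi-isometric to a ray. Thus $X_m$ with its horoballs is uniformly quasi-isometric to the convex set $K_m$ with a ray attached at the center of each tile. These spaces are uniformly hyperbolic, and gluing them to a ray at single points preserves hyperbolicity.

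\emph{We have $\asdim X=1$.} Fix $r\ge1$ and let $m_0$ be large compared with $r$ and $\delta$. The graphs $X_m$ with $m<m_0$ form a bounded set, so we may discard them.

In each remaining piece $P$ choose an edge $E_P$ containing the point opposite to $o_P$. On $E_P$ we have $e_P\ge m_0/2-1-\delta$. By Lemma~\ref{facts}(iii),
\[
d(E_P,Q)>30r\qquad\text{whenever }Q\ne P\text{ and }|o_Q|\le|o_P| .
\]
In particular the chosen edges are more than $30r$ apart. Deleting their interiors leaves a forest. Indeed, suppose a circuit survives, and among the tiles it encloses take the one with boundary $P$ for which $|o_P|$ is largest. The edge $E_P$ is not on the circuit, so it lies on another enclosed tile. This contradicts the displayed inequality.

Color each tree of the forest with two colors and magnitude $8r$, using Theorem~\ref{main}(a) with one-point pieces. Then recolor all the sets $N_r(E_P)$ with color $0$. An $r$-chain of $X$ outside these sets is an $r$-chain in one of the trees. So a monochromatic $r$-chain meets at most one $N_r(E_P)$, and has diameter at most $21r$. Thus $\asdim X\le1$, with equality because $X$ is connected and unbounded.

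\emph{We have $\asdim_{AN}X=2$.} The upper bound is Corollary~\ref{cor}. For the lower bound, color $X$ with two colors, and give each tile of $K_m$ the color of one chosen vertex of that tile. By the two-dimensional Lebesgue covering theorem, or the Hex theorem \cite{Ga}, some sequence of touching tiles of one color joins two opposite sides of the square in $K_m$. The chosen vertices of these tiles form a monochromatic $(m+1)$-chain in $X$ of diameter at least $(m^3-2m)/2$. Hence $X$ has no linear $1$-dimensional control function. \qed

\end{document}
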